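\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Hot spots on lip domains via monotone projection]{Hot spots on lip domains via projection onto monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Atar and Burdzy on lip domains: the lowest positive Neumann eigenvalue is simple, except on squares, and its eigenfunction is strictly monotone in two orthogonal directions, except on rectangles. We show that the monotone function closest in $L^2$ to an eigenfunction minimizes the usual Rayleigh quotient as well, and then that the two functions coincide. The only boundary value problem to be analyzed is an ordinary differential equation on an interval. Accordingly, the proof applies to all lip domains, with no assumption on smoothness or corners.
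\end{abstract}

\maketitle

\section{Introduction}

In this note we derive the hot spots theorem for lip domains from the classical variational principle and a comparison argument in one variable. The new ingredient is a choice of test function, namely the best approximation of an eigenfunction by monotone functions.

On a bounded, connected Lipschitz domain $\Omega \subset \R^2$, the lowest positive eigenvalue of the Neumann Laplacian is
\begin{align}\label{eq:Rayleigh}
 \mu_2 = \min \left\{ \frac{\int_\Omega |\nabla f|^2}{\int_\Omega f^2} : f \in H^1 (\Omega) \setminus \{0\},\ \int_\Omega f = 0 \right\},
\end{align}
and the minimizers are exactly the associated eigenfunctions. All functions in this note are real-valued, which is no restriction for the study of eigenspaces.

To prove that a ground state has only one sign, one replaces it by its positive part, which is its projection onto the cone of non-negative functions. To prove monotonicity we will project onto a cone of monotone functions instead. This works on lip domains, that is, on regions between the graphs of two $1$-Lipschitz functions (Definition~\ref{def:lip}), because of the following inequality. Here $\mathbf{e}_1, \mathbf{e}_2$ is the standard basis of $\R^2$.

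\begin{theorem}\label{thm:projection}
Let $\Omega$ be a lip domain, and let $K$ be the closure in $L^2 (\Omega)$ of the set of bounded Borel functions which are non-decreasing in both directions $\mathbf{e}_1 + \mathbf{e}_2$ and $\mathbf{e}_1 - \mathbf{e}_2$. Let $f \in H^1 (\Omega)$, and let $g$ be the element of $K$ closest to $f$ in $L^2 (\Omega)$. Then $g \in H^1 (\Omega)$ and
\begin{align}\label{eq:energy}
 \int_\Omega |\nabla g|^2 \leq \int_\Omega \nabla g \cdot \nabla f.
\end{align}
\end{theorem}

We apply this to Rauch's hot spots conjecture, according to which eigenfunctions for $\mu_2$ attain their extrema only on the boundary. Positive results were obtained by Ba\~nuelos and Burdzy \cite{BB99} for obtuse triangles, among other domains, by Jerison and Nadirashvili \cite{JN00} for certain domains with two axes of symmetry, by Atar and Burdzy \cite{AB04} for lip domains, and by Judge and Mondal \cite{JM20} for all triangles. Burdzy and Werner \cite{BW99} found a counterexample with holes. A recent preprint of OpenAI \cite{OAI26} excludes interior critical points on all smooth, bounded, simply connected planar domains; for simply connected Lipschitz domains see Ba\~nuelos \cite{B26} and Deng, Jiang, Yang and Zou \cite{DJYZ26}. These general theorems assert neither simplicity nor monotonicity, and we do not use them.

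The result we prove goes back to \cite{AB04}. We state it in the form of the main theorem of Rohleder \cite[Theorem~1.2]{R21}, but without the hypotheses made there that the boundary is piecewise $C^\infty$ and that all corners are convex.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a lip domain.
\begin{enumerate}
 \item Unless $\Omega$ is a square, the eigenvalue $\mu_2$ is simple.
 \item Unless $\Omega$ is a rectangle, every eigenfunction $\psi$ for $\mu_2$ satisfies, possibly after a change of sign,
 \begin{align*}
  (\mathbf{e}_1 + \mathbf{e}_2) \cdot \nabla \psi > 0 \quad \text{and} \quad (\mathbf{e}_1 - \mathbf{e}_2) \cdot \nabla \psi > 0 \quad \text{everywhere in}~\Omega.
 \end{align*}
 Thus $\psi$ has no critical point in $\Omega$, and its maximum and minimum are attained only on $\partial \Omega$.
\end{enumerate}
\end{theorem}

The proof in \cite{AB04} uses couplings of reflected Brownian motions. The analytic proof in \cite{R21}, see also \cite{KR24,R24}, rests on a variational principle for vector fields whose minimizers are gradients of eigenfunctions. That principle requires $H^2$-regularity and smoothness of eigenfunctions up to the smooth boundary arcs, an identity involving the boundary curvature, a capacity argument at the corners, the Helmholtz decomposition, and the inequality between $\mu_2$ and the first Dirichlet eigenvalue. Our proof bypasses the principle and all of these tools. It involves no approximation of the domain, and the standard facts on which it relies are listed in Section~\ref{sec:prel}.

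Several ideas are borrowed from earlier work. The invariance of cones of monotone functions under the Neumann heat flow was proved by coupling, and applied to hot spots, by Ba\~nuelos and Burdzy \cite{BB99} and Atar \cite{A01}; see \cite{PGPR26} for a counterpart on grids. Lemma~\ref{lem:chords} is an elementary analogue for diffusion in a single direction. The step from the invariance of a convex set under resolvents to an energy inequality for the projection is an abstract argument, found in Brezis \cite[Chapter~IV]{B73} and Ouhabaz \cite{O96}; we include the few lines needed. The projection itself is known in statistics as isotonic regression, see, e.g., \cite{S20}. Finally, we use superharmonicity of the partial derivatives, and deduce (i) from (ii), as in \cite{R21}. To our knowledge, the use of isotonic regression for this problem and the reduction to one-dimensional equations are new.

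Section~\ref{sec:prel} introduces convenient coordinates and the cone $K$. Theorem~\ref{thm:projection} is proved in Section~\ref{sec:projection}, and Theorem~\ref{thm:main} in Section~\ref{sec:hotSpots}.

\section{Preliminaries}\label{sec:prel}

\subsection{Neumann eigenfunctions}

We write $(\cdot, \cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2 (\Omega)$. An eigenfunction for $\mu_2$ is a non-zero $\psi \in H^1 (\Omega)$ such that
\begin{align}\label{eq:weak}
 \int_\Omega \nabla \psi \cdot \nabla \phi = \mu_2 (\psi, \phi), \qquad \phi \in H^1 (\Omega).
\end{align}
It has integral zero, is smooth inside $\Omega$ and solves $- \Delta \psi = \mu_2 \psi$ there. On a bounded Lipschitz domain it extends continuously to $\overline \Omega$, see \cite[Theorem~3.14]{N11}; this serves only to give a meaning to the last clause of Theorem~\ref{thm:main}. We will also use the minimum principle: a non-negative superharmonic function on a connected open set is either positive everywhere or identically zero.

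\subsection{Lip domains and their chords}

\begin{definition}\label{def:lip}
A \emph{lip domain} is a bounded Lipschitz domain of the form
\begin{align*}
 \{ (x, y) : a < x < b,\ f_1 (x) < y < f_2 (x) \}
\end{align*}
with $1$-Lipschitz functions $f_1, f_2$ on $[a, b]$ which agree at $a$ and at $b$ and satisfy $f_1 < f_2$ in between.
\end{definition}

\emph{From now on, $\Omega$ denotes a lip domain rotated counterclockwise by $\pi/4$.} The two directions in Theorems~\ref{thm:projection} and~\ref{thm:main} then become the positive coordinate directions. Extending $f_1, f_2$ continuously by constants outside $[a, b]$, we have
\begin{align*}
 \Omega = \{F_2 < 0 < F_1\}, \qquad F_i (x, y) := \frac{y - x}{\sqrt 2} - f_i \Big( \frac{x + y}{\sqrt 2} \Big).
\end{align*}
As $f_i$ is $1$-Lipschitz, $F_i$ is non-increasing in $x$ and non-decreasing in $y$. Hence $\{x : F_2 (x, y) < 0\}$ is a half-line $(\alpha (y), \infty)$ which shrinks as $y$ increases, and $\{x : F_1 (x, y) > 0\}$ is a half-line $(- \infty, \beta (y))$ which grows. Arguing in the same way for fixed $x$, we obtain non-decreasing functions $\alpha, \beta, \gamma, \delta$ such that
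\begin{align}\label{eq:chords}
 \Omega = \{ (x, y) : \alpha (y) < x < \beta (y) \} = \{ (x, y) : \gamma (x) < y < \delta (x) \}.
\end{align}
In particular, each horizontal or vertical line which meets $\Omega$ does so in a single interval, which we call a \emph{chord}. The shape of $\Omega$ will enter only through \eqref{eq:chords}, and this property is symmetric in the two variables.

\subsection{The cone of monotone functions}

Let $K_0$ consist of the bounded Borel functions on $\Omega$ which are non-decreasing along every horizontal and every vertical chord. Its closure $K$ in $L^2 (\Omega)$ is a closed convex cone and contains all constants. For $g \in C^1 (\Omega) \cap L^2 (\Omega)$ we have
\begin{align}\label{eq:smoothK}
 g \in K \quad \Longleftrightarrow \quad \partial_1 g \geq 0~\text{and}~\partial_2 g \geq 0~\text{in}~\Omega.
\end{align}
Indeed, the inequalities $(g, \partial_j \phi) \leq 0$ for $0 \leq \phi \in C_0^\infty (\Omega)$ pass from $K_0$ to $K$. Conversely, if both derivatives are non-negative, then the truncations of $g$ at the levels $\pm n$ lie in $K_0$ and converge to $g$. Moreover,
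\begin{align}\label{eq:total}
 K^\perp = \{0\},
\end{align}
since $K$ contains the indicator functions of the sets $\Omega \cap \{x > p,\ y > q\}$, whose span contains the indicator function of each rectangle $(p, p'] \times (q, q'] \subset \Omega$.

By the projection theorem in Hilbert spaces, each $f \in L^2 (\Omega)$ has a unique closest point $g = P f$ in $K$, and
\begin{align}\label{eq:VI}
 (f - g, w - g) \leq 0, \qquad w \in K.
\end{align}
In particular,
\begin{align}\label{eq:twoSided}
 (f - g, \phi) = 0 \qquad \text{whenever}~g + \phi \in K~\text{and}~g - \phi \in K.
\end{align}

\section{An energy inequality for the monotone projection}\label{sec:projection}

To prove Theorem~\ref{thm:projection} we insert into \eqref{eq:VI} a version of $g$ which has been smoothed in the horizontal direction only. For $\eps > 0$ and $g \in L^2 (\Omega)$, define $w = J_\eps g$ by solving
\begin{align}\label{eq:ODE}
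 w - \eps^2 w'' = g, \qquad w' = 0~\text{at both end points},
\end{align}
on each horizontal chord on which $g$ is square-integrable. Primes denote derivatives with respect to $x$. On such a chord $w$ is of class $H^2$, hence $C^1$ up to the end points. Explicitly, with $\alpha = \alpha (y)$ and $\beta = \beta (y)$,
\begin{align*}
 w (x, y) = \int_\alpha^\beta \frac{\cosh \frac{\min \{x, s\} - \alpha}{\eps} \, \cosh \frac{\beta - \max \{x, s\}}{\eps}}{\eps \sinh \frac{\beta - \alpha}{\eps}} \, g (s, y) \dd s.
\end{align*}
Thus $w$ is measurable. The kernel is positive, and it has integral one because $J_\eps 1 = 1$; hence $J_\eps$ maps bounded Borel functions to bounded Borel functions.

Multiplying \eqref{eq:ODE} by $w$ and integrating by parts gives $\int w^2 + 2 \eps^2 \int (w')^2 \leq \int g^2$ on almost every chord. By Fubini's theorem, $J_\eps$ is therefore a linear contraction in $L^2 (\Omega)$, and the distributional derivative $\partial_1 w = w'$ belongs to $L^2 (\Omega)$. Any $f \in H^1 (\Omega)$ is of class $H^1$ on almost every chord, so we may also multiply by $f - w$ and get
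\begin{align}\label{eq:parts}
 (g - w, f - w) = \eps^2 (\partial_1 w, \partial_1 f - \partial_1 w).
\end{align}

The key observation is that horizontal smoothing preserves monotonicity in \emph{both} variables.

\begin{lemma}\label{lem:chords}
For each $\eps > 0$ we have $J_\eps K \subset K$.
\end{lemma}

\begin{proof}
Since $J_\eps$ is continuous, it suffices to take $g \in K_0$ and to show that $w = J_\eps g$ is non-decreasing along all chords.

Suppose that, on some horizontal chord, the set $\{w' < 0\}$ has a component $(p, q)$. Then $w' (p) = w' (q) = 0$, by continuity or by the boundary condition. On $(p, q)$ the function $\eps^2 w'' = w - g$ is decreasing, so $w'$ is concave there. Hence $w' \geq 0$ on $(p, q)$, a contradiction. Thus $w' \geq 0$ on every horizontal chord.

For the vertical direction, let $y_0 < y_1$ be the heights of two points on a vertical chord, and put $w_i = w (\cdot, y_i)$. As $\alpha$ and $\beta$ are non-decreasing, the common interval of definition of $w_0$ and $w_1$ is $I = (\alpha (y_1), \beta (y_0))$; see Figure~\ref{fig}. The difference $u = w_1 - w_0$ satisfies
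\begin{align*}
 u - \eps^2 u'' = g (\cdot, y_1) - g (\cdot, y_0) \geq 0 \quad \text{a.e.\ in}~I.
\end{align*}
By the boundary conditions and the previous paragraph,
\begin{align*}
 u' = - w_0' \leq 0 \quad \text{at}~\alpha (y_1), \qquad u' = w_1' \geq 0 \quad \text{at}~\beta (y_0).
\end{align*}
Suppose that $\{x \in I : u (x) < 0\}$ has a component $(p, q)$. Each of $p, q$ is a zero of $u$ or an end point of $I$, and in either case $u' (p) \leq 0 \leq u' (q)$. But $\eps^2 u'' \leq u < 0$ a.e.\ in $(p, q)$, so that $u' (q) < u' (p)$. This contradiction proves $w_0 \leq w_1$ on $I$.
\end{proof}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}
\draw[thick] (0,0) -- (2.2,0.2) -- (3,1.2) -- (4.6,1.5) -- (5,3) -- (2.6,2.8) -- (1.6,1.9) -- (0.4,1.5) -- cycle;
\draw (0.36,1.35) node[left] {$y_0$} -- (3.8,1.35);
\draw (2.1,2.35) -- (4.83,2.35) node[right] {$y_1$};
\draw[dashed] (2.1,1.35) -- (2.1,2.35);
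\draw[dashed] (3.8,1.35) -- (3.8,2.35);
\draw[<->] (2.1,1.7) -- node[above] {$I$} (3.8,1.7);
\node at (1.3,0.7) {$\Omega$};
\end{tikzpicture}
\end{center}
\caption{Two horizontal chords of a rotated lip domain. The upper one determines the left end of $I$, the lower one its right end.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
Let $g = P f$ and $w_\eps = J_\eps g$. By Lemma~\ref{lem:chords} and \eqref{eq:VI} we have $(g - w_\eps, f - g) \geq 0$. Adding $\|g - w_\eps\|^2$ and using \eqref{eq:parts}, we find
\begin{align*}
 \|g - w_\eps\|^2 \leq (g - w_\eps, f - w_\eps) = \eps^2 \big( (\partial_1 w_\eps, \partial_1 f) - \|\partial_1 w_\eps\|^2 \big).
\end{align*}
This yields, one after the other,
\begin{align*}
 \|\partial_1 w_\eps\|^2 \leq (\partial_1 w_\eps, \partial_1 f), \qquad \|\partial_1 w_\eps\| \leq \|\partial_1 f\|, \qquad \|g - w_\eps\| \leq \eps \|\partial_1 f\|.
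\end{align*}
Thus $w_\eps \to g$ in $L^2 (\Omega)$ as $\eps \to 0$, while $\partial_1 w_\eps$ stays bounded. Consequently $\partial_1 g \in L^2 (\Omega)$ and $\partial_1 w_\eps \to \partial_1 g$ weakly. By weak lower semicontinuity of the norm,
\begin{align*}
 \|\partial_1 g\|^2 \leq (\partial_1 g, \partial_1 f).
\end{align*}
Interchanging $x$ and $y$ gives the same for $\partial_2$, and the sum of the two inequalities is~\eqref{eq:energy}.
\end{proof}

\section{Application to hot spots on lip domains}\label{sec:hotSpots}

We now use the projection of an eigenfunction as a test function in \eqref{eq:Rayleigh}. In the rotated coordinates, the inequalities to be proved are $\partial_1 \psi > 0$ and $\partial_2 \psi > 0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rectangle with side lengths $\ell_1 > \ell_2$ has the Neumann eigenvalues $\pi^2 (m^2 / \ell_1^2 + n^2 / \ell_2^2)$, $m, n = 0, 1, \dots$, so $\mu_2 = \pi^2 / \ell_1^2$ is simple. Assume from now on that $\Omega$ is not a rectangle, and let $\psi$ be any eigenfunction for $\mu_2$. By \eqref{eq:total}, after a possible change of the sign of $\psi$ there is $w \in K$ with $(\psi, w) > 0$. Then $g := P \psi$ is non-zero by \eqref{eq:VI}.

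\smallskip
\emph{Step 1: $g$ is an eigenfunction for $\mu_2$.} The choices $\phi = 1$ and $\phi = g$ in \eqref{eq:twoSided} give $\int_\Omega g = \int_\Omega \psi = 0$ and $(\psi, g) = \|g\|^2$. By Theorem~\ref{thm:projection} and \eqref{eq:weak}, $g \in H^1 (\Omega)$ and
\begin{align*}
 \int_\Omega |\nabla g|^2 \leq \int_\Omega \nabla g \cdot \nabla \psi = \mu_2 (\psi, g) = \mu_2 \|g\|^2.
\end{align*}
Hence $g$ is a minimizer in \eqref{eq:Rayleigh}.

\smallskip
\emph{Step 2: $\partial_1 g > 0$ and $\partial_2 g > 0$ in $\Omega$.} By Step~1, $g$ is smooth in $\Omega$, so \eqref{eq:smoothK} gives $\partial_j g \geq 0$ and $- \Delta \partial_j g = \mu_2 \partial_j g \geq 0$. By the minimum principle, each $\partial_j g$ is positive everywhere or vanishes identically. They do not both vanish, as $g$ is not constant. By symmetry it remains to exclude that $\partial_1 g > 0$ and $\partial_2 g = 0$.

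Let the open intervals $X$ and $Y$ be the projections of $\Omega$ onto the two axes. In the case at hand $g$ is constant on vertical chords, so $g (x, y) = h (x)$ with $h \in C^\infty (X)$, $h' > 0$ and $- h'' = \mu_2 h$. For $\phi \in C_0^\infty (X \times \R)$, the equation \eqref{eq:weak} for $g$, tested with the restriction of $\phi / h'$ to $\Omega$, reads
\begin{align*}
 0 = \int_\Omega \Big( h' \, \partial_1 \Big( \frac{\phi}{h'} \Big) + h'' \, \frac{\phi}{h'} \Big) = \int_\Omega \partial_1 \phi.
\end{align*}
Thus, in the strip $X \times \R$, the indicator function of $\Omega$ agrees a.e.\ with a function of $y$ alone. This means that $(\alpha (y), \beta (y)) = X$ for almost all $y \in Y$, and then for all $y \in Y$ since $\alpha$ and $\beta$ are monotone. So $\Omega = X \times Y$ is a rectangle, contrary to our assumption.

\smallskip
\emph{Step 3: $\psi = g$.} Let $\phi \in C_0^\infty (\Omega)$. By Step~2, both derivatives of $g$ have a positive lower bound on the support of $\phi$. Hence $g \pm s \phi \in K$ for small $s > 0$ by \eqref{eq:smoothK}, and \eqref{eq:twoSided} yields $(\psi - g, \phi) = 0$. As $\phi$ was arbitrary, $\psi = g$. Therefore $\partial_1 \psi$ and $\partial_2 \psi$ are positive in $\Omega$, and $\psi$ has neither critical points nor extrema there. This proves (ii).

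\smallskip
Finally, fix a point $z \in \Omega$. We have shown that $\partial_1 \psi (z) \neq 0$ for every eigenfunction $\psi$ for $\mu_2$. The linear functional $\psi \mapsto \partial_1 \psi (z)$ is thus injective on the eigenspace, which must be one-dimensional. This proves (i).
\end{proof}

\begin{remark}
Definition~\ref{def:lip} asks that $\Omega$ be a Lipschitz domain, which rules out cusps at the two points where the graphs meet. This was used only for the existence of a minimizer in \eqref{eq:Rayleigh} and for its continuity on $\overline \Omega$. Without it, the proof still gives simplicity and positivity of the two derivatives, with the same exceptions, whenever the infimum of the Rayleigh quotient in \eqref{eq:Rayleigh} is attained.
\end{remark}

\end{document}
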